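\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\setkomafont{title}{\normalfont\Large}
\title{Rotation invariant families of convex bodies\\ and McMullen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all $n\ge3$ and $1\le k\le n-1$, the rotation invariant families of convex bodies in $\R^n$ whose mixed volumes span a dense subspace of the continuous, translation invariant, $k$-homogeneous valuations. For $k\le n-3$, the rotated copies of a single body have this property exactly when its support function is not a polynomial, it is not centrally symmetric, and, if $2k\ge n$, it is not of constant width. For $k=n-2$ the answer is an arithmetic condition on the spherical harmonics of the support function. As a consequence, every smooth valuation of degree at most $n-2$ is a finite linear combination of mixed volumes of rotation means of any prescribed non-symmetric polytope. We also prove an equivariant form of McMullen's conjecture for every finite linear group.
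\end{abstract}

\section{Introduction}

Let $\K(\R^n)$, $n\ge 3$, be the set of non-empty compact convex sets in $\R^n$ with the Hausdorff metric. A function $\mu:\K(\R^n)\to\C$ is a \emph{valuation} if
\[
\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)
\]
whenever $K$, $L$ and $K\cup L$ belong to $\K(\R^n)$. We write $\Val_k$ for the Banach space of continuous, translation invariant valuations that are homogeneous of degree $k$, normed by the supremum over all bodies contained in the unit ball $B$. Its subspaces of even and odd valuations are denoted by $\Val_k^\pm$, and $\Val_k^{sm}$ is the dense subspace of smooth vectors for the action of $\GL(n,\R)$. The basic elements of $\Val_k$ are the mixed volumes
\begin{equation}\label{eq:mixed}
K\mapsto V(K[k],L_1,\dots,L_{n-k})
\end{equation}
with reference bodies $L_1,\dots,L_{n-k}$. McMullen \cite{McMullen} conjectured that they span a dense subspace. This was proved by Alesker, and Knoerr later obtained an exact version for smooth valuations, which he reports was also observed by van Handel.

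\begin{theorem}[Alesker \cite{Alesker01}, Knoerr \cite{Knoerr}]\label{thm:known}
The mixed volumes \eqref{eq:mixed} span a dense subspace of $\Val_k$. Every element of $\Val_k^{sm}$ is a finite linear combination of mixed volumes whose reference bodies are smooth with positive Gauss curvature.
\end{theorem}

This article is concerned with the question of which reference bodies are needed. For a family $\F\subset\K(\R^n)$, let
\[
M_k(\F)\subset\Val_k
\]
be the closed linear span of the valuations \eqref{eq:mixed} with $L_1,\dots,L_{n-k}\in\F$. We always assume that $\F$ contains a body with more than one point.

If $\F$ is invariant under $\GL(n,\R)$, the question is settled by Alesker's Irreducibility Theorem \cite{Alesker01}, according to which $\Val_k^\pm$ has no proper non-zero closed invariant subspace. Nothing comparable holds for a family that is merely \emph{rotation invariant}, that is, invariant under $\SO(n)$, because for $1\le k\le n-1$ the space $\Val_k$ splits into infinitely many irreducible representations of this group. Define the \emph{spectrum} of such a family by
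\[
\Sigma(\F):=\{a\ge2:\ \pi_ah_L\neq0\text{ for some }L\in\F\},
\]
where $h_L$ is the support function of $L$ and $\pi_a$ is the orthogonal projection onto the spherical harmonics of degree $a$. Bodies in whose support function all degrees occur are called universal. They were studied by Schneider \cite{Schneider74} and by Schneider and Schuster \cite{SchneiderSchuster}, who strengthened a result of Alesker \cite{Alesker03} by showing that every body without a center of symmetry has a universal linear image. If $\Sigma(\F)=\{2,3,\dots\}$, then $M_k(\F)=\Val_k$ follows from Theorem \ref{thm:known} by multilinearity, and for $k=n-1$ this condition is also necessary. It is a delicate condition, and it fails for the regular simplex.

Our main result shows that in lower degrees almost all of the harmonics may be missing, and that only three obstructions remain.

\begin{theorem}\label{thm:main}
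Let $\F$ be rotation invariant and $1\le k\le n-3$. Then $M_k(\F)=\Val_k$ if and only if the following conditions hold.
\begin{enumerate}
\item The support functions of the bodies in $\F$ are not restrictions to the sphere of polynomials of bounded degree.
\item Some body in $\F$ is not centrally symmetric.
\item Some body in $\F$ is not of constant width, or $2k<n$.
\end{enumerate}
If the first condition holds and all bodies in $\F$ are centrally symmetric, then $M_k(\F)=\Val_k^+$ for all $1\le k\le n-2$.
\end{theorem}

The first condition says only that $\Sigma(\F)$ is infinite, so the spectrum may be arbitrarily sparse. In the remaining degree $n-2$ its additive structure matters.

\begin{theorem}\label{thm:codegree2}
Let $\F$ be rotation invariant and $n\ge4$. Then $M_{n-2}(\F)=\Val_{n-2}$ if and only if for every odd $j\ge3$ there are $a,b\in\Sigma(\F)$ of opposite parity with
\[
|a-b|<j<a+b.
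\]
For $n=3$ the same holds with $a,b\in\Sigma(\F)\cup\{0\}$ and non-strict inequalities.
\end{theorem}

These two theorems complete the classification of the rotation invariant families for which McMullen's conjecture holds. The proofs give more: they identify $M_k(\F)$ whenever it is infinite dimensional. By duality we also obtain a uniqueness theorem for valuations, see Corollary \ref{cor:uniqueness}.

For polytopes the exact statement in Theorem \ref{thm:known} persists as well. By a \emph{rotation mean} of $P\in\K(\R^n)$ we mean a body with support function $\int_{\SO(n)}w(g)h_{gP}\,dg$, where $w\ge0$ is continuous.

\begin{theorem}\label{thm:polytope}
Let $P$ be a polytope that is not centrally symmetric and let $1\le k\le n-2$. Then the mixed volumes of the rotated copies of $P$ span a dense subspace of $\Val_k$. Moreover, every $\mu\in\Val_k^{sm}$ is a finite linear combination of mixed volumes whose reference bodies are smooth rotation means of $P$ with positive Gauss curvature. For even valuations the same holds with any centrally symmetric polytope other than a point.
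\end{theorem}

The regular simplex shows that this is false for $k=n-1$. Our last result concerns a different class of families to which the Irreducibility Theorem does not apply, namely the bodies with a prescribed symmetry group.

\begin{theorem}\label{thm:finite}
Let $G\subset\GL(n,\R)$ be a finite group, $\F$ the family of all $G$-invariant convex bodies, and $1\le k\le n-1$. Then $M_k(\F)$ is the space of all $G$-invariant elements of $\Val_k$.
\end{theorem}

The case $G=\{\pm\Id\}$ is contained in \cite{Alesker01}. The general case does not follow by averaging over $G$, since the average of a mixed volume still involves reference bodies that are not invariant.

The proofs of the first three theorems rest on a multiplication rule. In Proposition \ref{prop:rule} we compute which irreducible components of $\Val_{n-2}$ are spanned by the mixed volumes of two spherical harmonics of given degrees. Two harmonics of the same large degree turn out to produce every even component of smaller weight, and this is why gaps in the spectrum disappear. We then descend to lower degrees with the device from \cite{Knoerr} of choosing functions whose Hessians span the symmetric forms at every point. We use the decomposition of $\Val_k$ found by Alesker, Bernig and Schuster \cite{ABS}, and the threshold $2k<n$ comes from the hard Lefschetz theorem of Bernig and Br\"ocker \cite{BernigBroecker}. Theorem \ref{thm:finite} is proved by duality, after an analysis of the part of a mixed area measure that is carried by a great subsphere.

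Section \ref{sec:prelim} collects the background, and Section \ref{sec:rule} contains the multiplication rule. Theorems \ref{thm:main} and \ref{thm:codegree2} are proved in Section \ref{sec:main}, Theorem \ref{thm:polytope} in Section \ref{sec:polytope}, and Theorem \ref{thm:finite} in Section \ref{sec:finite}. In Section \ref{sec:questions} we state what is left open.

\section{Preliminaries}\label{sec:prelim}

Functions and tensor fields are complex valued unless stated otherwise, and $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the scalar product. Statements about real valuations follow by taking real parts. Integrals without a specified domain are taken over $S^{n-1}$.

\subsection{Mixed volumes of functions}

We refer to \cite{SchneiderBook} for mixed volumes and mixed area measures. Let $\mathcal D\subset C(S^{n-1})$ be the linear span of all support functions. It contains $C^\infty(S^{n-1})$, and the mixed volume and the mixed area measure $S$ extend multilinearly to $\mathcal D$. For $f_1,\dots,f_m\in\mathcal D$ and $k=n-m$ we define $[f_1,\dots,f_m]\in\Val_k$ by
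\begin{equation}\label{eq:bracket}
[f_1,\dots,f_m](K):=V(K[k],f_1,\dots,f_m)=\frac1n\int f_1\,dS(K[k],f_2,\dots,f_m).
\end{equation}
This expression is symmetric, vanishes if one of the $f_i$ is linear, and is continuous in each $f_i$ separately with respect to the supremum norm. For subspaces $X_i\subset\mathcal D$, the span of all $[f_1,\dots,f_m]$ with $f_i\in X_i$ is denoted by $[X_1,\dots,X_m]$.

For smooth $f$ put $D^2f=\nabla^2f+f\,\Id$, a section of $\Sym^2TS^{n-1}$. If $h_K$ and the $f_i$ are smooth, then
\begin{equation}\label{eq:density}
dS(K[k],f_2,\dots,f_m)=D_{n-1}(D^2h_K[k],D^2f_2,\dots,D^2f_m)\,d\mathcal H^{n-1},
\end{equation}
where $D_{n-1}$ is the mixed discriminant. The following lemma is the argument of \cite{Knoerr}, with the ellipsoids used there replaced by arbitrary functions.

\begin{lemma}\label{lem:frame}
Let $X\subset C^\infty(S^{n-1})$ be a finite dimensional subspace such that $\{D^2f(x):f\in X\}=\Sym^2T_xS^{n-1}$ for all $x$. Then $\Val_k^{sm}\subset[C^\infty(S^{n-1}),X,\dots,X]$ for $1\le k\le n-1$.
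\end{lemma}

\begin{proof}
By Theorem \ref{thm:known} it suffices to consider $[u_1,\dots,u_m]$ with smooth $u_i$. Let $(f_s)$ be a basis of $X$. A surjective map of vector bundles has a smooth right inverse, so $D^2u_i=\sum_s\varphi_{i,s}D^2f_s$ with smooth functions $\varphi_{i,s}$. By \eqref{eq:bracket} and \eqref{eq:density},
\[
[u_1,\dots,u_m]=\sum_{s_2,\dots,s_m}[u_1\varphi_{2,s_2}\cdots\varphi_{m,s_m},f_{s_2},\dots,f_{s_m}]
\]
on bodies with smooth support function, and hence on all bodies.
\end{proof}

Every $\mu\in\Val_k$ has a polarization $\bar\mu$, a symmetric $k$-linear form on $\mathcal D$ with $\bar\mu(h_K,\dots,h_K)=\mu(K)$, see \cite[Section 6.3]{SchneiderBook}. For $f\in\mathcal D$ and $k\ge1$ define
\[
\Lambda_f:\Val_k\to\Val_{k-1},\qquad \Lambda_f\mu(K):=\bar\mu(h_K[k-1],f).
\]
This operator is bounded, because $k\Lambda_{h_L}\mu(K)$ is the linear coefficient of the polynomial $t\mapsto\mu(K+tL)$ of degree at most $k$. Clearly $\Lambda_f[f_1,\dots,f_m]=[f_1,\dots,f_m,f]$. The constant function $1=h_B$ gives the Lefschetz operator $\Lambda_1$.

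\begin{theorem}[Bernig--Br\"ocker \cite{BernigBroecker}]\label{thm:HL}
For $n/2<i\le n$, the map $\Lambda_1^{2i-n}:\Val_i^{sm}\to\Val_{n-i}^{sm}$ is bijective.
\end{theorem}

Let $\psi\in\Val_m^{sm}$, $1\le m\le n-1$, and write it as a finite sum of terms $[w_1,\dots,w_{n-m}]$ with smooth $w_i$. The corresponding sum of the operators $\Lambda_{w_1}\cdots\Lambda_{w_{n-m}}$ is a continuous linear functional $\ell_\psi:\Val_{n-m}\to\Val_0=\C$, and
\begin{equation}\label{eq:pairing}
\ell_\psi([f_1,\dots,f_m])=\bar\psi(f_1,\dots,f_m)\qquad\text{for }f_1,\dots,f_m\in\mathcal D.
\end{equation}
By Theorem \ref{thm:known}, this identity determines $\ell_\psi$. It also shows that the pairing $(\psi,\mu)\mapsto\ell_\psi(\mu)$ is $\SO(n)$-invariant and that $\ell_\psi\ne0$ if $\psi\neq0$.

\subsection{The decomposition under the rotation group}

We label the irreducible representations of $\SO(n)$ by their highest weights $\lambda=(\lambda_1,\dots,\lambda_{\lfloor n/2\rfloor})$ and omit trailing zeros.

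\begin{theorem}[Alesker--Bernig--Schuster \cite{ABS}]\label{thm:ABS}
Let $1\le k\le n-1$. The representation of $\SO(n)$ on $\Val_k$ is multiplicity free. The highest weight $\lambda$ occurs if and only if $\lambda_i=0$ for $i>\min(k,n-k)$, $|\lambda_i|\ne1$ for all $i$, and $|\lambda_2|\le2$.
\end{theorem}

We denote the corresponding component by $\Val_{k,\lambda}$. It consists of smooth valuations. By the description of the even part due to Alesker and Bernstein \cite{AleskerBernstein}, it lies in $\Val_k^+$ if $\lambda_1$ is even and in $\Val_k^-$ if $\lambda_1$ is odd. The projections onto the components are continuous, and a closed invariant subspace is the closure of the sum of the components that it contains.

In degrees $2$ and $n-2$, the weights that occur are $(j)$ with $j\ne1$ and, if $n\geq4$, the weights $(j,\pm2)$ with $j\ge2$. Here and below the negative sign is present only for $n=4$. All of these representations are self-dual.

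\subsection{Spherical harmonics}

Let $H_a$ be the space of spherical harmonics of degree $a$. It is irreducible with highest weight $(a)$, and the Laplacian acts on it by $-\theta_a$, where $\theta_a=a(a+n-2)$. It is spanned by the functions $\langle\alpha,x\rangle^a$ with $\alpha\in\C^n$ \emph{isotropic}, that is, $\langle\alpha,\alpha\rangle=0$.

\begin{lemma}\label{lem:span}
For $a\ge2$ the space $X=H_a$ satisfies the hypothesis of Lemma \ref{lem:frame}.
\end{lemma}

\begin{proof}
Let $v\in T_xS^{n-1}$ be a real unit vector and $f=\langle x+iv,\cdot\rangle^a$. For a homogeneous polynomial of degree $a$, the form $D^2f$ is the restriction of its Hessian to the tangent space plus $(1-a)f\,\Id$. Hence $D^2f(x)=-(a-1)(\Id+a\,v\otimes v)$. Averaging over $v$ shows that $\Id$ lies in the span of these forms, and then so does every $v\otimes v$.
\end{proof}

We will use Wick's formula: for $\xi_1,\dots,\xi_N\in\C^n$,
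\begin{equation}\label{eq:wick}
\int\prod_{i=1}^N\langle\xi_i,x\rangle\,dx=c_N\sum\ \prod_{\{i,l\}}\langle\xi_i,\xi_l\rangle,
\end{equation}
where $c_N>0$, the sum runs over all partitions of $\{1,\dots,N\}$ into pairs, and the product runs over the pairs of the partition. For integers $a,b,j\ge0$ set
\begin{equation}\label{eq:pqr}
p=\frac{b+j-a}2,\qquad q=\frac{a+j-b}2,\qquad r=\frac{a+b-j}2.
\end{equation}
If $\alpha,\beta,\zeta$ are isotropic, then only pairs of different vectors contribute to \eqref{eq:wick}, so
\begin{equation}\label{eq:triple}
\int\langle\alpha,x\rangle^a\langle\beta,x\rangle^b\langle\zeta,x\rangle^j\,dx=
\begin{cases}c\,\langle\beta,\zeta\rangle^p\langle\alpha,\zeta\rangle^q\langle\alpha,\beta\rangle^r&\text{if }p,q,r\in\{0,1,2,\dots\},\\0&\text{otherwise,}\end{cases}
\end{equation}
with a constant $c>0$ depending on $a,b,j$ and $n$.

\section{Mixed volumes of two spherical harmonics}\label{sec:rule}

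The space $[H_a,H_b]$ is a finite dimensional invariant subspace of $\Val_{n-2}$, and therefore a sum of components. We now determine these components.

\begin{proposition}\label{prop:rule}
Let $a,b,j\ge0$ be integers different from $1$, and define $p,q,r$ by \eqref{eq:pqr}.
\begin{enumerate}
\item $\Val_{n-2,(j)}\subset[H_a,H_b]$ if and only if $p,q,r$ are non-negative integers.
\item Let $n\ge4$ and $j\ge2$. Then $\Val_{n-2,(j,\pm2)}\subset[H_a,H_b]$ if and only if $p,q,r$ are positive integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be one of these weights and $0\neq\psi\in\Val_{2,\lambda}$. By Schur's lemma and self-duality, $\ell_\psi$ vanishes on all components of $\Val_{n-2}$ other than $\Val_{n-2,\lambda}$. Since $\ell_\psi\ne0$, it does not vanish on $\Val_{n-2,\lambda}$. Thus \eqref{eq:pairing} gives
\begin{equation}\label{eq:test}
\Val_{n-2,\lambda}\subset[H_a,H_b]\quad\Longleftrightarrow\quad\bar\psi\text{ does not vanish identically on }H_a\times H_b.
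\end{equation}

\emph{The weight $(j)$.} For $w\in H_j$ let $\psi_w:=[w,1,\dots,1]\in\Val_2$. The map $w\mapsto\psi_w$ is equivariant, so it takes values in $\Val_{2,(j)}$. By \eqref{eq:density},
\[
n(n-1)(n-2)\,\bar\psi_w(u,v)=\int w\left(\tr D^2u\,\tr D^2v-\langle D^2u,D^2v\rangle\right).
\]
Let $u\in H_a$ and $v\in H_b$, and abbreviate $I=\int uvw$, $\kappa=n-2$ and $s=(\theta_a+\theta_b-\theta_j)/2$. Integrating $w\,\Delta(uv)$ gives $\int w\langle\nabla u,\nabla v\rangle=sI$. Bochner's formula reads
\[
\tfrac12\Delta\langle\nabla u,\nabla v\rangle=\langle\nabla^2u,\nabla^2v\rangle+\left(\kappa-\tfrac12(\theta_a+\theta_b)\right)\langle\nabla u,\nabla v\rangle,
\]
and integrating it against $w$ gives $\int w\langle\nabla^2u,\nabla^2v\rangle=s(s-\kappa)I$. Furthermore,
\[
\tr D^2u=(\kappa+1-\theta_a)u,\qquad\langle D^2u,D^2v\rangle=\langle\nabla^2u,\nabla^2v\rangle+(\kappa+1-\theta_a-\theta_b)uv.
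\]
We obtain $n(n-1)(n-2)\,\bar\psi_w(u,v)=QI$, where
\[
Q=\theta_a\theta_b-s^2-\frac\kappa2(\theta_a+\theta_b+\theta_j)+\kappa(\kappa+1).
\]
Now substitute $a=q+r$, $b=p+r$, $j=p+q$, and write $\sigma=p+q+r$ and $\tau=pq+qr+rp$. Expanding in powers of $\kappa$, one finds
\[
\theta_a\theta_b-s^2=4\sigma pqr+\kappa(\sigma\tau+3pqr)+\kappa^2\tau,\qquad
\tfrac12(\theta_a+\theta_b+\theta_j)=\sigma^2-\tau+\kappa\sigma.
\]
Consequently
\begin{equation}\label{eq:Q}
Q=(4\sigma+3\kappa)\,pqr+\kappa(\sigma+\kappa+1)(\tau-\sigma+1).
\end{equation}

We claim that $Q\neq0$ whenever $p,q,r$ are non-negative integers. If all three are positive, then $\tau\ge\sigma$, so $Q>0$. If $p=0$, then the first term of \eqref{eq:Q} vanishes and
\[
\tau-\sigma+1=(q-1)(r-1)=(j-1)(b-1)\ne0.
\]
The cases $q=0$ and $r=0$ are symmetric to this one.

The special case $a=j$, $b=0$ shows that $\psi_w\ne0$ for $w\ne0$, so \eqref{eq:test} applies to $\psi_w$. By \eqref{eq:triple}, the trilinear form $I$ on $H_a\times H_b\times H_j$ is non-zero precisely when $p,q,r$ are non-negative integers. This proves the first assertion.

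\emph{The weight $(j,\pm2)$.} Highest weight vectors in $\Val_k$ were constructed as differential forms by Kotrbat\'y and Wannerer \cite{KW}. In degree $2$ we can identify them directly in the form that we need. By Theorem \ref{thm:known} and \eqref{eq:density}, every $\psi\in\Val_2^{sm}$ satisfies
\[
\bar\psi(u,v)=\int u\,\langle T_\psi,D^2v\rangle\qquad\text{for }u,v\in C^\infty(S^{n-1})
\]
with a smooth section $T_\psi$ of $\Sym^2TS^{n-1}$. Since $D^2v(x)$ can be prescribed arbitrarily, $T_\psi$ is unique. The map $\psi\mapsto T_\psi$ is therefore linear, injective and equivariant.

The fiber of this bundle is the sum of the representations of $\SO(n-1)$ with highest weights $(2)$ and $(0)$. By the branching rule \cite[Theorem 9.16]{Knapp}, the restriction of $(j,\pm2)$ to $\SO(n-1)$ contains the former once and does not contain the latter. By Frobenius reciprocity, the space of sections thus has only one highest weight vector of weight $(j,\pm2)$, up to a factor. To exhibit it, put $\zeta=e_1+ie_2$ and $\eta=e_3\pm ie_4$, and consider the complex Killing field
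\[
Z(x)=\langle\zeta,x\rangle\eta-\langle\eta,x\rangle\zeta.
\]
For the usual maximal torus and a suitable choice of positive roots, $\langle\zeta,x\rangle$ and $Z$ are highest weight vectors of weights $(1)$ and $(1,\pm1)$. Hence there is a non-zero $\psi\in\Val_{2,(j,\pm2)}$ with
\[
T_\psi=\langle\zeta,x\rangle^{j-2}\,Z\otimes Z.
\]

We have $\langle Z,Z\rangle=0$, and so $\nabla_ZZ=-\frac12\nabla\langle Z,Z\rangle=0$. This gives $D^2v(Z,Z)=Z(Zv)$. As $Z$ is divergence free and annihilates $\langle\zeta,x\rangle$, integration by parts yields
\[
\bar\psi(u,v)=-\int\langle\zeta,x\rangle^{j-2}\,(Zu)(Zv).
\]
If $a=0$ or $b=0$, this vanishes on $H_a\times H_b$, and $p,q,r$ are not all positive. So let $a,b\ge2$, and take $u=\langle\alpha,x\rangle^a$ and $v=\langle\beta,x\rangle^b$ with $\alpha,\beta$ isotropic. Then
\[
Zu=a\langle\alpha,x\rangle^{a-1}\langle\alpha',x\rangle,\qquad\alpha':=\langle\eta,\alpha\rangle\zeta-\langle\zeta,\alpha\rangle\eta,
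\]
and likewise for $v$ with a vector $\beta'$. The vector $\alpha'$ is orthogonal to $\zeta$, $\alpha$ and $\beta'$. In \eqref{eq:wick} it must therefore be paired with one of the $b-1$ copies of $\beta$. In the same way, $\beta'$ must be paired with one of the $a-1$ copies of $\alpha$. With
\[
\delta:=\langle\alpha',\beta\rangle=-\langle\beta',\alpha\rangle=\langle\eta,\alpha\rangle\langle\zeta,\beta\rangle-\langle\zeta,\alpha\rangle\langle\eta,\beta\rangle,
\]
we conclude that
\[
\bar\psi(u,v)=c\,\delta^2\int\langle\alpha,x\rangle^{a-2}\langle\beta,x\rangle^{b-2}\langle\zeta,x\rangle^{j-2}\,dx
\]
for some $c>0$. By \eqref{eq:triple} this is zero unless $p-1$, $q-1$, $r-1$ are non-negative integers. If they are, it is a positive multiple of
\[
\delta^2\langle\beta,\zeta\rangle^{p-1}\langle\alpha,\zeta\rangle^{q-1}\langle\alpha,\beta\rangle^{r-1}.
\]
The pairs $(\alpha,\beta)$ of isotropic vectors form an irreducible variety on which none of the four factors vanishes identically, so their product does not vanish identically either. The second assertion now follows from \eqref{eq:test}.
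\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:codegree2}}\label{sec:main}

Throughout this section $\F$ is rotation invariant. We write $M_k=M_k(\F)$, $\Sigma=\Sigma(\F)$ and $\Sigma_0=\Sigma\cup\{0\}$.

\begin{lemma}\label{lem:reduction}
For $1\le k\le n-1$, the space $M_k$ is the closure of
\[
A_k:=\sum_{a_1,\dots,a_{n-k}\in\Sigma_0}[H_{a_1},\dots,H_{a_{n-k}}].
\]
Every finite dimensional $\SO(n)$-invariant subspace of $M_k$ is contained in $A_k$.
\end{lemma}

\begin{proof}
Let $X$ be the span of the linear functions and the support functions of the bodies in $\F$, and let $Y=H_1\oplus\bigoplus_{a\in\Sigma_0}H_a$. The closure of $X$ in $C(S^{n-1})$ is rotation invariant. It is therefore the closure of the sum of those $H_a$ for which $\pi_aX\ne0$. We have $\pi_0X\ne0$, because a body with more than one point has positive mean width. Thus $X$ and $Y$ have the same closure.

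Both are subspaces of $\mathcal D$, so the separate continuity of \eqref{eq:bracket} allows us to replace $X$ by $Y$ in one argument at a time without changing the closure of $[X,\dots,X]$. This proves the first claim. The space $A_k$ is a sum of components. The projection onto any other component vanishes on $A_k$ and hence on $M_k$, which gives the second claim.
\end{proof}

For $k=n-1$, Lemma \ref{lem:reduction} and Theorem \ref{thm:ABS} recover the fact that $M_{n-1}=\Val_{n-1}$ if and only if $\Sigma=\{2,3,\dots\}$. For $k=n-2$, the lemma and Proposition \ref{prop:rule} give the complete list of components of $M_{n-2}$. We record the consequence that drives the rest of the argument.

\begin{corollary}\label{cor:even}
If $\Sigma$ is infinite, then $\Val_{n-2}^+\subset M_{n-2}$.
\end{corollary}

\begin{proof}
Let $j\ge0$ be even and choose $a=b\in\Sigma$ with $a>j/2$. Then $p=q=j/2$ and $r=a-j/2$ are non-negative integers, and they are positive if $j\ge2$. By Proposition \ref{prop:rule}, $[H_a,H_a]$ contains all components of $\Val_{n-2}$ with $\lambda_1=j$.
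\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codegree2}]
Let $j\ge3$ be odd. The numbers $p,q,r$ are integers exactly when $a$ and $b$ have opposite parity. They are positive exactly when $|a-b|<j<a+b$, which excludes $a=0$ and $b=0$, and they are non-negative exactly when $|a-b|\le j\le a+b$.

By Lemma \ref{lem:reduction} and Proposition \ref{prop:rule}, the condition in the theorem is therefore equivalent to $\Val_{n-2}^-\subset M_{n-2}$, both for $n\ge4$ and for $n=3$. It forces $\Sigma$ to be infinite, so by Corollary \ref{cor:even} it also implies $\Val_{n-2}^+\subset M_{n-2}$.
\end{proof}

In the following we identify the signs $\pm$ with the numbers $\pm1$.

\begin{lemma}\label{lem:descent}
Let $1\le k\le n-2$, $\epsilon=\pm1$ and $a\in\Sigma$. If $\Val_{k+1}^\epsilon\subset M_{k+1}$, then $\Val_k^{(-1)^a\epsilon}\subset M_k$.
\end{lemma}

\begin{proof}
Let $\mu\in\Val_k^{sm}$ have parity $(-1)^a\epsilon$. Since $n-k\ge2$, Lemmas \ref{lem:frame} and \ref{lem:span} show that $\mu=\sum_s\Lambda_{f_s}\mu_s$ with finitely many $f_s\in H_a$ and $\mu_s\in\Val_{k+1}$. The operators $\Lambda_{f_s}$ multiply the parity by $(-1)^a$, so we may replace each $\mu_s$ by its part of parity $\epsilon$. Then $\mu_s\in M_{k+1}$. Finally, $\Lambda_{f_s}$ is bounded and maps $A_{k+1}$ into $A_k$, so $\mu\in M_k$. The claim follows because smooth valuations are dense.
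\end{proof}

\begin{theorem}\label{thm:closure}
Let $\Sigma$ be infinite and $1\le k\le n-3$.
\begin{enumerate}
\item If $\Sigma$ contains both even and odd numbers, then $M_k=\Val_k$.
\item If $\Sigma$ contains only even numbers, then $M_k=\Val_k^+$. This also holds for $k=n-2$.
\item Suppose that $\Sigma$ contains only odd numbers. If $2k<n$, then $M_k=\Val_k$. If $2k\ge n$, then $M_k$ contains all components of $\Val_k$ except those for which $\lambda_{n-k}\ne0$ and $\lambda_1\not\equiv n-k\pmod 2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, Corollary \ref{cor:even} and Lemma \ref{lem:descent}, applied once with an even and once with an odd $a$, give $M_{n-3}=\Val_{n-3}$. The lemma then gives the claim for all smaller $k$. In the second case, the same two results give $\Val_k^+\subset M_k$, and $A_k$ consists of even valuations.

In the third case, put $\epsilon=(-1)^{n-k}$. Corollary \ref{cor:even} and Lemma \ref{lem:descent} show that
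\[
\Val_k^\epsilon\subset M_k\qquad\text{and}\qquad\Val_{k+1}^{-\epsilon}\subset M_{k+1}.
\]
Since $0\in\Sigma_0$, the second inclusion implies $\Lambda_1\Val_{k+1}^{-\epsilon}\subset M_k$. Conversely, a summand $[H_{a_1},\dots,H_{a_{n-k}}]$ of $A_k$ can have parity $-\epsilon$ only if some $a_i$ is $0$, and then it lies in $\Lambda_1\Val_{k+1}^{-\epsilon}$. Therefore
\[
M_k=\Val_k^\epsilon\oplus\overline{\Lambda_1\Val_{k+1}^{-\epsilon}}.
\]
The operator $\Lambda_1$ commutes with rotations and preserves parity. If $2k<n$, then Theorem \ref{thm:HL} with $i=n-k$ shows that $\Lambda_1\Val_{k+1}$ contains $\Val_k^{sm}$, so $M_k=\Val_k$. If $2k\ge n$, then Theorem \ref{thm:HL} with $i=k+1$ shows that $\Lambda_1$ is injective on $\Val_{k+1}^{sm}$. The components of $\overline{\Lambda_1\Val_{k+1}}$ are then exactly those whose weight occurs in $\Val_{k+1}$. By Theorem \ref{thm:ABS}, these are the components of $\Val_k$ with $\lambda_{n-k}=0$.
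\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first condition of the theorem says that $\Sigma$ is infinite. If it fails, $M_k$ is finite dimensional by Lemma \ref{lem:reduction}. A body is centrally symmetric if and only if the odd part of its support function is linear, and it has constant width if and only if the even part is constant. Hence the second condition says that $\Sigma$ contains an odd number, and the third says that $\Sigma$ contains an even number or $2k<n$.

All claims now follow from Theorem \ref{thm:closure}, once we note that the subspaces described there are proper in the exceptional cases. Indeed, $\Val_k^-\neq0$. If $2k\ge n$ and $k\le n-3$, then both of the weights $(2,2,\dots,2)$ and $(3,2,\dots,2)$ with $n-k$ non-zero entries occur in $\Val_k$, and one of them is missing from $M_k$ in the third case.
\end{proof}

For example, a sufficiently small smooth perturbation of the ball can be chosen to have spectrum $\{3,6,9,\dots\}$. If $n\ge4$, the mixed volumes of its rotated copies span a dense subspace for all $1\le k\le n-3$. They do not for $k=n-2$, since the condition of Theorem \ref{thm:codegree2} fails for $j=3$.

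\begin{corollary}\label{cor:uniqueness}
Let $L$ be a convex body whose support function is not a polynomial on the sphere, and which is neither centrally symmetric nor of constant width. Let $3\le m\le n-1$. If $\mu\in\Val_m$ vanishes on all finite Minkowski sums of rotated copies of $L$, then $\mu=0$.
\end{corollary}

\begin{proof}
The valuations with this property form a closed $\SO(n)$-invariant subspace of $\Val_m$. If it is non-zero, it contains a component, and hence a smooth valuation $\psi\ne0$. The number $\bar\psi(h_{g_1L},\dots,h_{g_mL})$ is a linear combination of the values of $\psi$ on sums of the bodies $g_iL$, so it is zero for all rotations $g_i$. By \eqref{eq:pairing} and Theorem \ref{thm:main} we get $\ell_\psi=0$, a contradiction.
\end{proof}

\section{Finite linear combinations for polytopes}\label{sec:polytope}

To pass from approximation to equality, we need a lower bound for the harmonics of a polytope.

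\begin{lemma}\label{lem:polytope}
Let $P$ be a polytope that is not centrally symmetric. There is $c>0$ such that
\[
\|\pi_ah_P\|_{L^2}\ge c\,a^{-(n+2)/2}
\]
for all sufficiently large $a$. If $P$ is centrally symmetric and not a point, the same holds for all sufficiently large even $a$.
\end{lemma}

\begin{proof}
The first area measure $S_1(P)=S(P,B[n-2])$ satisfies
\begin{equation}\label{eq:S1}
\int Y\,dS_1(P)=\Big(1-\frac{\theta_a}{n-1}\Big)\int Yh_P\qquad\text{for }Y\in H_a.
\end{equation}
Up to a constant factor, it is the sum over the edges of $P$ of the length of the edge times the restriction of $\mathcal H^{n-2}$ to its set of outer unit normals \cite[Section 4.2]{SchneiderBook}. For a unit vector $e$, the edges parallel to $e$ contribute a measure on $S^{n-1}\cap e^\perp$ with a piecewise constant density $\rho_e$.

Suppose that $P$ is not centrally symmetric. Then $S_1(P)$ is not even, by \eqref{eq:S1}. So there are an edge direction $e$ and a non-empty open set of $v\in S^{n-1}\cap e^\perp$ such that $\rho_e$ is constant near $v$ and near $-v$, with $\rho_e(v)\ne\rho_e(-v)$. In the symmetric case we require instead that $\rho_e(v)=\rho_e(-v)>0$. We choose $v$ in this open set so that no edge direction other than $\pm e$ lies in the plane $E=\operatorname{span}(e,v)$ or in $E^\perp$. Set
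\[
y(x)=\langle v+ie,x\rangle.
\]
Then $y^a\in H_a$, and $|y(x)|$ is the length of the projection of $x$ to $E$.

On $e^\perp$ we have $y(x)=\langle v,x\rangle$. By Laplace's method, the edges parallel to $e$ contribute
\begin{equation}\label{eq:mainterm}
c'a^{-(n-2)/2}\big(\rho_e(v)+(-1)^a\rho_e(-v)+o(1)\big),\qquad c'>0,
\end{equation}
to $\int y^a\,dS_1(P)$.

Now consider an edge with direction $\nu\ne\pm e$, and let $\Omega\subset S^{n-1}\cap\nu^\perp$ be its set of outer unit normals. Since $\nu\notin E^\perp$, the sphere $S^{n-1}\cap\nu^\perp$ meets $E$ in exactly two points $\pm x_0$, and on this sphere
\begin{equation}\label{eq:gauss}
|y(x)|\le1-c''\operatorname{dist}(x,\{\pm x_0\})^2
\end{equation}
for some $c''>0$. The differential of the restriction of $y$ to this sphere does not vanish at $\pm x_0$. Otherwise $\nu^\perp\cap x_0^\perp$ would be orthogonal to $E$, which would give $\nu\in E$. Hence there is a smooth complex vector field $W$ on $S^{n-1}\cap\nu^\perp$ with $Wy=1$ near $\pm x_0$. Up to an exponentially small error, $\int_\Omega y^a$ equals $(a+1)^{-1}\int_\Omega W(y^{a+1})$. By the divergence theorem and \eqref{eq:gauss}, the absolute value of the latter is at most
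\[
\frac C{a+1}\Big(\int_\Omega|y|^{a+1}\,d\mathcal H^{n-2}+\int_{\partial\Omega}|y|^{a+1}\,d\mathcal H^{n-3}\Big)=O\big(a^{-(n-1)/2}\big).
\]
Thus \eqref{eq:mainterm} dominates for the values of $a$ in question. As $|y^a|\le1$ and $\theta_a=O(a^2)$, the claim follows from \eqref{eq:S1} with $Y=y^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Suppose that $P$ is not centrally symmetric, and let $\F$ be the family of its rotated copies. By Lemma \ref{lem:polytope}, $\Sigma=\Sigma(\F)$ contains all large integers. Hence $M_k(\F)=\Val_k$ for $1\le k\le n-2$, by Theorem \ref{thm:closure} and by Theorem \ref{thm:codegree2} with $b=a+1$ and $a$ large.

Let $X$ be the space of smooth functions $f$ with $\pi_af=0$ for all $a\notin\Sigma_0$. We claim that
\begin{equation}\label{eq:exact}
\Val_k^{sm}\subset[X,\dots,X].
\end{equation}
Fix $b\in\Sigma$. The space $C^\infty(S^{n-1})$ is the sum of $X$ and finitely many spaces $H_a$. By Lemmas \ref{lem:frame} and \ref{lem:span}, $\Val_k^{sm}$ is therefore contained in the sum of $[X,H_b,\dots,H_b]$ and finitely many spaces $[H_a,H_b,\dots,H_b]$. The latter are finite dimensional invariant subspaces of $\Val_k=M_k(\F)$. By Lemma \ref{lem:reduction} they lie in $A_k\subset[X,\dots,X]$, and \eqref{eq:exact} follows.

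It remains to write every real $f\in X$ as a difference of support functions of suitable rotation means. For $a\in\Sigma_0$ define
\[
w_a(g):=\frac{\dim H_a}{\|\pi_ah_P\|_{L^2}^2}\int(\pi_af)(\pi_ah_{gP}),\qquad g\in\SO(n).
\]
With $dg$ the Haar probability measure, Schur's orthogonality relations give $\int_{\SO(n)}w_a(g)h_{gP}\,dg=\pi_af$. Moreover,
\[
|w_a|\le\dim H_a\,\frac{\|\pi_af\|_{L^2}}{\|\pi_ah_P\|_{L^2}}.
\]
Since $f$ is smooth, Lemma \ref{lem:polytope} shows that this bound decays faster than any power of $a$. So $w=\sum_aw_a$ is a real continuous function with $f=\int_{\SO(n)}w(g)h_{gP}\,dg$.

The integral $\int_{\SO(n)}h_{gP}\,dg$ is a constant $R>0$. For large $t$, the non-negative weights $w+t$ and $t$ define rotation means of $P$ with support functions $f+tR$ and $tR$. Both bodies are smooth with positive Gauss curvature if $t$ is large enough.

If $P$ is centrally symmetric, then $\Sigma$ consists of even numbers and contains all large ones, and $M_k(\F)=\Val_k^+$. In the representation of an even valuation given by Lemma \ref{lem:frame} with the space $H_b$, $b\in\Sigma$, the first arguments may be replaced by their even parts. The rest of the proof is unchanged.
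\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Let $m=n-k$. At a point of the sphere with non-trivial stabilizer, the Hessians of $G$-invariant functions need not span all symmetric forms, so Lemma \ref{lem:frame} is not available. We will show that mixed area measures do not see the missing directions.

Fix a basis $(f_s)$ of $H_2$. By Lemma \ref{lem:span}, every continuous section $A$ of $\Sym^2TS^{n-1}$ can be written as $A=\sum_s\varphi_s(A)D^2f_s$, where $\varphi_s(A)$ is a continuous function whose value at $x$ depends linearly on $A(x)$. For $K\in\K(\R^n)$ and continuous sections $A_2,\dots,A_m$, define the measure
\[
S(K;A_2,\dots,A_m):=\sum_{s_2,\dots,s_m}\varphi_{s_2}(A_2)\cdots\varphi_{s_m}(A_m)\,S(K[k],f_{s_2},\dots,f_{s_m}).
\]
It depends weakly continuously on $K$, and its restriction to a Borel set depends only on the values of the $A_i$ on that set. If $h_K$ is smooth, it has the density $D_{n-1}(D^2h_K[k],A_2,\dots,A_m)$. By approximation, the following therefore holds for all $K$. The measure is symmetric and $C(S^{n-1})$-multilinear in the $A_i$, it is non-negative if all $A_i$ are positive semi-definite, and it equals $S(K[k],u_2,\dots,u_m)$ if $A_i=D^2u_i$ with smooth $u_i$.

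The next lemma is an analogue of the familiar fact that a stationary varifold is tangent to any submanifold on which it has mass.

\begin{lemma}\label{lem:tangential}
Let $m\ge2$, let $F\subset\R^n$ be a linear subspace, and let $\omega\subset S^{n-1}\cap F$ be a Borel set. If the restriction of the bilinear form $A_2(x)$ to $F\cap x^\perp$ vanishes for all $x\in\omega$, then $S(K;A_2,\dots,A_m)$ restricts to the zero measure on $\omega$.
\end{lemma}

\begin{proof}
By multilinearity we may assume that $A_2$ is real and that $0\le A_i\le\Id$ for $i\ge3$. Let $\sigma(A)$ be the restriction of $S(K;A,A_3,\dots,A_m)$ to $S^{n-1}\cap F$. It depends only on the values of $A$ along $S^{n-1}\cap F$, and it is monotone in these values.

Let $\nu\in F^\perp$ be a unit vector. It is tangent to the sphere along $S^{n-1}\cap F$. For $0<t\le1$ consider the ellipsoid $\mathcal E_t\subset2B$ with support function $h_t(x)=(t^2|x|^2+\langle\nu,x\rangle^2)^{1/2}$. Along $S^{n-1}\cap F$ we have $D^2h_t=t\,\Id+t^{-1}\nu\otimes\nu$. Thus the total mass of $\sigma(\nu\otimes\nu)$ is at most $t$ times the total mass of $S(K[k],\mathcal E_t,B[m-2])$, and the latter is bounded. Letting $t\to0$ gives $\sigma(\nu\otimes\nu)=0$.

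For a continuous real tangent field $\xi$ and $\delta>0$ we have
\[
\pm(\nu\otimes\xi+\xi\otimes\nu)\le\delta\,\xi\otimes\xi+\delta^{-1}\nu\otimes\nu.
\]
Applying $\sigma$ and letting $\delta\to0$, we obtain $\sigma(\nu\otimes\xi+\xi\otimes\nu)=0$. Along $S^{n-1}\cap F$ the tangent space splits as $(F\cap x^\perp)\oplus F^\perp$. By assumption, $A_2$ therefore agrees on $\omega$ with a finite sum of sections $\nu\otimes\xi+\xi\otimes\nu$, where $\nu$ runs through an orthonormal basis of $F^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose the scalar product so that $G$ acts orthogonally. The elements of $M_k(\F)$ are $G$-invariant. By the Hahn--Banach theorem, it suffices to show that a continuous linear functional $\ell$ on $\Val_k$ that vanishes on $M_k(\F)$ vanishes on all $G$-invariant valuations. Averaging $\ell$ over $G$ does not change its values on these, so we may assume that $\ell$ is $G$-invariant. We will show that then $\ell=0$.

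The space $\Val_k$ embeds isometrically into the continuous functions on the compact space of convex bodies contained in $B$. Hence $\ell(\mu)=\int\mu(K)\,d\gamma(K)$ for a finite complex measure $\gamma$ on that space, which we may take to be $G$-invariant. Define measures on the sphere by
\[
T(A_2,\dots,A_m):=\int S(K;A_2,\dots,A_m)\,d\gamma(K).
\]
The map $T$ is symmetric and $C(S^{n-1})$-multilinear, and it inherits the conclusion of Lemma \ref{lem:tangential}. For smooth functions $u_i$ we have
\begin{equation}\label{eq:T}
\ell([u_1,\dots,u_m])=\frac1n\int u_1\,dT(D^2u_2,\dots,D^2u_m).
\end{equation}

A real smooth $G$-invariant function becomes the support function of a $G$-invariant body after adding a large constant. So \eqref{eq:T} vanishes if all $u_i$ are $G$-invariant. If $u_2,\dots,u_m$ are invariant, then the measure in \eqref{eq:T} is invariant as well, and an invariant measure that annihilates all invariant smooth functions is zero. Thus
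\begin{equation}\label{eq:Tzero}
T(D^2u_2,\dots,D^2u_m)=0\qquad\text{for all smooth $G$-invariant }u_2,\dots,u_m.
\end{equation}

We claim that $T=0$. For $m=1$ this is \eqref{eq:Tzero}, so let $m\ge2$. Fix $x_0\in S^{n-1}$, let $G_0$ be its stabilizer, let $F$ be the subspace fixed pointwise by $G_0$, and let $p_F$ be the orthogonal projection onto $F$. Choose a spherical cap around $x_0$ that is disjoint from its images under $G\setminus G_0$.

If $q$ is a quadratic form on $F$, then $q\circ p_F$ is $G_0$-invariant. We multiply it by a radial cut-off function supported in the cap and sum the translates over $G/G_0$. This gives a smooth $G$-invariant function $u_q$ that equals $q\circ p_F$ on a neighborhood $U$ of $x_0$, where $U$ does not depend on $q$. For $x\in S^{n-1}\cap F$ and $v\in F\cap x^\perp$, the form $q=\langle v,\cdot\rangle^2$ satisfies $D^2(q\circ p_F)(x)=2v\otimes v$. So the restrictions of the forms $D^2(q\circ p_F)(x)$ to $F\cap x^\perp$ span all symmetric forms on this space.

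Let $q$ run through a basis of the quadratic forms on $F$. Given continuous sections $A_i$, we can then find continuous functions $\varphi_{i,q}$ such that $A_i-\sum_q\varphi_{i,q}D^2u_q$ restricts to zero on $F\cap x^\perp$ for all $x\in U\cap F$. By Lemma \ref{lem:tangential}, applied to one argument at a time, and by \eqref{eq:Tzero},
\[
T(A_2,\dots,A_m)=\sum_{q_2,\dots,q_m}\varphi_{2,q_2}\cdots\varphi_{m,q_m}\,T(D^2u_{q_2},\dots,D^2u_{q_m})=0\qquad\text{on }U\cap F.
\]
For each of the finitely many subgroups $G_0$, countably many sets $U\cap F$ cover the points with stabilizer $G_0$. This proves the claim. By \eqref{eq:T} and Theorem \ref{thm:known}, $\ell$ vanishes on $\Val_k^{sm}$, so $\ell=0$.
\end{proof}

\section{Questions}\label{sec:questions}

If $\Sigma(\F)$ is finite, then $M_k(\F)$ is finite dimensional. We have determined its components only for $k\ge n-2$.

\begin{question}
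Which components of $\Val_{n-m}$ are contained in $[H_{a_1},\dots,H_{a_m}]$ for $m\ge3$?
\end{question}

The proof of Theorem \ref{thm:polytope} uses that only finitely many degrees are missing from the spectrum. It gives no finite representation for sparse spectra.

\begin{question}
For which bodies $L$ is every smooth valuation of degree $k$ a finite linear combination of mixed volumes of rotation means of $L$?
\end{question}

Theorem \ref{thm:finite} does not extend to all compact groups. For $\U(N)$ acting on $\C^N=\R^n$, $N\ge2$, the invariant bodies are balls, whereas the invariant valuations of degree $n-2$ form a space of dimension two. Together with the intrinsic volume of degree $n-1$, this space generates the convolution algebra of $\U(N)$-invariant valuations \cite{BernigFu,Fu}. Kotrbat\'y asked for an expression of the second generator in terms of mixed volumes \cite[Question 3]{Knoerr}.

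For the convolution, quadratic functions suffice. Let $\Pi(z)=zz^*$ and consider the invariant valuation
\[
\mu=\sum_{i,j=1}^N[\Pi_{ij},\Pi_{ji}]=\sum_{i,j=1}^N[z_i\bar z_j,z_j\bar z_i].
\]
Let $E$ be a real plane with K\"ahler angle $\vartheta$. Along its unit circle, $\tr\Pi^2=1$ and $\tr\big((\Pi')^2\big)=2\sin^2\vartheta$. For $K\subset E^\perp$, the projection formula \cite[Theorem 5.3.1]{SchneiderBook} gives
\[
\binom n2\mu(K)=\frac{\vol_{n-2}(K)}2\int_0^{2\pi}\tr\big(\Pi^2-(\Pi')^2\big)\,dt=\pi\cos(2\vartheta)\vol_{n-2}(K).
\]
So $\mu$ is not a multiple of an intrinsic volume, and it can serve as the second generator.

\begin{question}
For which compact groups $G$ of positive dimension do the mixed volumes of $G$-invariant bodies span a dense subspace of the $G$-invariant valuations?
\end{question}

\end{document}
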